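\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}

\numberwithin{equation}{section}
\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{cor}[twr]{Corollary}
\newtheorem{fact}[twr]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[twr]{Remark}

\begin{document}

\title[A short proof of the effective gradient inequality]{A short proof of the effective {\L}ojasiewicz gradient inequality and of finite determinacy for Nash functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a Nash function near $0\in\rr^n$ with $f(0)=0$, and suppose that a nonzero polynomial of degree $d$ vanishes on its graph. We prove that $|\nabla f|\ge C|f|^{1-1/d^n}$ near the origin, by applying B\'ezout's theorem and the Schwarz lemma to a single branched covering. It follows that the $k$-jet of $f$ along its zero set is sufficient for every $k\ge\max\{2,d^n\}$. This contains the theorem of Osi\'nska-Ulrych, Skalski and Spodzieja, in which $k=2(2d-1)^{3n+1}$.
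\end{abstract}

\maketitle

\section{Introduction}

A lower bound for the gradient of a function tells us which perturbations leave its topological type unchanged. For a \emph{Nash function}, that is, one which is both analytic and semialgebraic, B.~Osi\'nska-Ulrych, G.~Skalski and S.~Spodzieja \cite{OSS} found such a bound with an exponent depending only on the degree and the number of variables. From it they deduced an explicit order of determinacy for non-isolated singularities. The purpose of this note is to give a short proof of their theorem, with a smaller order (Theorem~\ref{main}). The new part is the proof of the gradient inequality (Theorem~\ref{grad}), given in Section~\ref{secproof}.

For isolated singularities, the link between gradient estimates and sufficiency of jets is due to N.~H.~Kuiper \cite{Kui} and T.~C.~Kuo \cite{Kuo}, with a converse by J.~Bochnak and S.~{\L}ojasiewicz \cite{BL}. It was carried over to non-isolated singularities by X.~Xu \cite{Xu} and by P.~Migus, T.~Rodak and S.~Spodzieja \cite{MRS}.

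\subsection{{\L}ojasiewicz gradient inequality}

Let $f$ be a nonzero analytic germ at $a\in\rr^n$ with $f(a)=0$. S.~{\L}ojasiewicz \cite{Lo} proved that, for some $C>0$ and $\varrho\in[0,1)$,
\begin{equation}\label{Loj}\tag{\L}
|\nabla f(x)|\ge C|f(x)|^\varrho\quad\hbox{for $x$ near $a$}.
\end{equation}
If $f$ is a polynomial of degree $d\ge2$, one can take $\varrho=1-1/m$ with $m=(d-1)^n+1$ when the zero is isolated (J.~Gwo\'zdziewicz \cite{Gw}), and with $m=d(3d-3)^{n-1}$ in general (D.~D'Acunto and K.~Kurdyka \cite{DK}; see also \cite{Ph}). Effective {\L}ojasiewicz inequalities for pairs of continuous semialgebraic functions were given by P.~Solern\'o \cite{So} and, with exponent $(8d)^{2(n+7)}$, by S.~Basu and A.~Mohammad-Nezhad \cite{BM}.

For a Nash function $f$, let $d=\deg_af$ be the least degree of a nonzero polynomial $P\in\rr[x,y]$ such that $P(x,f(x))=0$ near $a$. A polynomial of least degree is irreducible, so this is the degree used in \cite{OSS}. There \eqref{Loj} is obtained with $\varrho=1-1/m$, where
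\begin{equation}\label{old}
m=2(2d-1)^{3n+1}\quad\hbox{or}\quad m=\max\{2d(2d-1),\,d(3d-2)^n\}+1.
\end{equation}
The second value requires that $\partial P/\partial y$ have no zeros on the graph of $f$. We shall see that $m=d^n$ always suffices.

The proof in \cite{OSS} follows the points at which $|\nabla f|$ is smallest on a level set of $f$ in a ball. It describes them by Lagrange multipliers, separately in the interior and on the boundary, and then studies the components and projections of the resulting algebraic sets in $\cc^{3n+2}$. Instead of locating these points, we extend $f$ to complex $x$ and consider the mapping
$$
\Phi=\Big(\frac{\partial_1f}{\partial_nf}-\ell_1,\ \ldots,\ \frac{\partial_{n-1}f}{\partial_nf}-\ell_{n-1},\ f\Big),
$$
where $\partial_i=\partial/\partial x_i$ and the $\ell_i$ are generic linear forms in $x$. On a suitable open set $\Phi$ is a branched covering. By B\'ezout's theorem it has $N\le d^n$ sheets, and the Schwarz lemma gives $|f/\partial_nf|^N\le C|f|$, which is the inequality we want. The argument uses only first derivatives, is the same for all $n$, and does not assume \eqref{Loj}.

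Its ingredients have well-known sources. M.~Lejeune-Jalabert and B.~Teissier \cite[Compl\'ement~1]{LT} proved \eqref{Loj} by complexifying $f$ and blowing up its Jacobian ideal, and our set $Y$ in Section~\ref{secproof} is a chart of that blow-up. The level curves of the first $n-1$ components of $\Phi$ are variants of the polar curves with which Teissier \cite{Te} computed the exponent of an isolated singularity. Reading an exponent off a characteristic polynomial is the method of A.~P{\l}oski \cite{Pl}. B\'ezout-type estimates on blow-ups were used for the effective Nullstellensatz by L.~Ein and R.~Lazarsfeld \cite{EL} and by M.~Hickel \cite{Hi}.

\subsection{Sufficiency of jets of Nash functions}

We use the terminology of \cite{MRS,OSS}. Let $0\in Z\subset\rr^n$. Two $\Cl^k$ functions defined near $0$ are \emph{realizations} of the same $k$-$Z$-\emph{jet} if their derivatives of orders $0,\ldots,k$ agree at all points of $Z$ close to $0$.

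The jet is $\Cl^0$-$Z$-\emph{sufficient in} $\Cl^k$ if any two realizations $f_1,f_2$ satisfy $f_2\circ\varphi=f_1$ for some homeomorphism $\varphi$ between neighbourhoods of $0$. It is $Z$-$v$-\emph{sufficient in} $\Cl^k$ if, for any two realizations, there is a homeomorphism between the germs at $0$ of $f_1^{-1}(0)\cup Z$ and $f_2^{-1}(0)\cup Z$ which fixes $0$ and maps the germ of $Z$ onto itself.

An \emph{isotopy near $Z$ at zero} is a continuous family $H_t$, $t\in[0,1]$, of homeomorphisms of a neighbourhood $\Omega$ of $0$ onto subsets of $\rr^n$, such that $H_0$ is the identity and every $H_t$ fixes $Z\cap\Omega$ pointwise. Functions $f_1,f_2$ are \emph{isotopical at zero} if $f_2\circ H_1=f_1$ for such an isotopy. A deformation $F_t$ is \emph{topologically trivial along} $[0,1]$ if $F_t\circ H_t$ is independent of $t$ for such an isotopy.

\begin{twr}\label{main}
Let $f$ be a Nash function in a neighbourhood of $0\in\rr^n$ with $f(0)=0$. Put $Z=f^{-1}(0)$ and $d=\deg_0f$. Then, for every integer $k\ge\max\{2,d^n\}$, the $k$-$Z$-jet of $f$ has the following properties.

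\noindent{\rm(a)} It is $\Cl^0$-$Z$-sufficient in $\Cl^k$.

\noindent{\rm(b)} If $f_1,f_2$ realize it, then $f_1+t(f_2-f_1)$ is topologically trivial along $[0,1]$.

\noindent{\rm(c)} Its realizations are pairwise isotopical at zero.

\noindent{\rm(d)} It is $Z$-$v$-sufficient in $\Cl^k$.
\end{twr}

The main theorem of \cite{OSS} is the case $k=2(2d-1)^{3n+1}$. Its companion, which has $k=d(3d-2)^n+1$ and assumes $\partial P/\partial y\ne0$ on the graph, is also included.

\begin{remark}
For fixed $n$, the order of growth $d^n$ is optimal, as a standard example shows (see \cite{Ko}). The polynomial $f=x_1^{2q}+\sum_{i<n}(x_i-x_{i+1}^q)^2$ has $d=2q$ and $Z=\{0\}$, whereas $f-x_n^{2q^n}$ vanishes on the curve $x_i=s^{q^{n-i}}$. So (d) fails for $k<2q^n=2^{1-n}d^n$.
\end{remark}

\section{{\L}ojasiewicz gradient inequality}

Theorem~\ref{main} rests on the following estimate.

\begin{twr}\label{grad}
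Let $f$ be a nonzero Nash germ at $a\in\rr^n$ with $f(a)=0$, and let $d=\deg_af$. Then there is $C>0$ such that
\begin{equation}\label{gradineq}
|\nabla f(x)|\ge C|f(x)|^{1-1/d^n}\quad\hbox{for $x$ near $a$}.
\end{equation}
\end{twr}

Since $|f|\le1$ near $a$, the inequality persists when $d^n$ is replaced by any larger number, in particular by either number in \eqref{old}. If $f$ is a nonzero Nash function on a connected open set, then $\deg_af$ does not depend on $a$. By taking a finite cover, we then get \eqref{gradineq} on every compact subset in which all critical points of $f$ are zeros of $f$.

Theorem~\ref{grad} is proved in Section~\ref{secproof}. We first deduce Theorem~\ref{main} from it.

\section{{\L}ojasiewicz inequality and sufficiency of jets}

Both arguments in this section are known, and we include them for completeness. We take $a=0$ and write $Z=f^{-1}(0)$ and $\rho(x)=\dist(x,Z)$.

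\subsection{Distance to the zero set}

In \cite{KS,OSS} the distance to $Z$ is estimated by the length of a gradient trajectory. We use instead a minimization argument from the theory of error bounds (cf.\ \cite{Io}).

\begin{cor}\label{cordist}
Under the assumptions of Theorem~\ref{grad}, there is $C>0$ such that
$$
|f(x)|\ge C\rho(x)^{d^n}\quad\hbox{and}\quad|\nabla f(x)|\ge C\rho(x)^{d^n-1}\quad\hbox{for $x$ near $0$}.
$$
\end{cor}

\begin{proof}
Put $\psi=|f|^{1/d^n}$. By \eqref{gradineq} there are $c,r>0$ such that $|\nabla\psi(z)|>c$ whenever $|z|\le r$ and $z\notin Z$. Given $|x|<r/2$, let $z$ minimize $\psi(z)+c|z-x|$ over the ball $|z|\le r$. Comparison with the point $0$ gives $|z-x|\le|x|$, so $|z|<r$. Moreover, $\psi(z')\ge\psi(z)-c|z'-z|$ for all $z'$ in the ball. If $z\notin Z$, this forces $|\nabla\psi(z)|\le c$, which is false. Thus $z\in Z$, and comparison with the point $x$ gives $c\rho(x)\le c|z-x|\le\psi(x)$. This is the first inequality. The second follows from it and \eqref{gradineq}.
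\end{proof}

\subsection{Proof of Theorem \ref{main}}

This is the Kuiper--Kuo construction \cite{Kui,Kuo}, in the relative form of \cite{Xu,MRS}. We may assume that the germ $f$ is nonzero, since otherwise every realization vanishes near $0$.

Let $f_1,f_2$ be realizations, and put $g=f_2-f_1$ and $F_t=f_1+tg$ for $t\in[0,1]$. Taylor's formula for $f_1-f$ and $f_2-f$ at a point of $Z$ nearest to $x$ gives $g=o(\rho^k)$ and $\nabla F_t-\nabla f=o(\rho^{k-1})$ as $x\to0$, uniformly in $t$. Since $k\ge d^n$, Corollary~\ref{cordist} yields $c,r>0$ such that
$$
|\nabla F_t|\ge c\rho^{k-1}\quad\hbox{and}\quad|g|\le c\rho^k\quad\hbox{for }|x|<r,\ t\in[0,1].
$$
On this ball put $v_t=-g\nabla F_t/|\nabla F_t|^2$ off $Z$, and $v_t=0$ on $Z$. Then $|v_t(x)|\le\rho(x)\le|x|$. The field is continuous, and it is $\Cl^1$ off $Z$ because $k\ge2$.

Along a solution of $x'=v_t(x)$ we have $|\frac{d}{dt}\rho(x(t))|\le\rho(x(t))$ almost everywhere. By Gronwall's inequality, the solution either avoids $Z$ or is a constant in $Z$. Hence solutions are unique in both directions of time, and so they depend continuously on the initial data. As $|x(t)|\le e^t|x(0)|$, those starting in $\Omega=\{|x|<r/3\}$ exist on $[0,1]$.

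The flow $H_t$ is therefore an isotopy near $Z$ at zero, with $H_t(\Omega)$ open and $H_t^{-1}(Z)=Z\cap\Omega$. The $t$-derivative of $F_t\circ H_t$ is $(g+\langle\nabla F_t,v_t\rangle)\circ H_t=0$. This proves (b) and gives $f_2\circ H_1=f_1$, whence (a), (c) and (d).\qed

\section{Analytic sets and proper mappings}

We shall use three textbook facts. For the first, see \cite[Chapter~1]{Ch}.

\begin{fact}\label{factsets}
{\rm(a)} The closure of the difference of two analytic subsets of a complex manifold is analytic. A nowhere dense analytic subset of an analytic set of dimension $n$ has dimension at most $n-1$.

{\rm(b)} If $X$ is an analytic set of dimension at most $p$ in a neighbourhood of $0\in\cc^n\times\cc^p$, then there is a linear map $A:\cc^n\to\cc^p$ such that $(x,Ax)\notin X$ for all small $x\ne0$.
\end{fact}

Part (b) says that, near $0$, a generic linear subspace of codimension $p$ meets $X$ at most in the origin; a generic subspace is the graph of some $A$.

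For the second fact, apply \cite[Section~15.1]{Ru} to each component of $W$. There are finitely many components, since each maps onto $D$ and the fibres are compact.

\begin{fact}\label{factcover}
Let $\Phi:W\to D$ be a proper holomorphic mapping between nonempty open subsets of $\cc^n$, with $D$ connected. Then there are an integer $N\ge1$ and a nowhere dense analytic set $\Sigma\subset D$ such that $\Phi^{-1}(\Sigma)$ is nowhere dense and $\Phi$ is an $N$-sheeted locally biholomorphic covering over $D\setminus\Sigma$.
\end{fact}

The third is B\'ezout's inequality (see \cite[Example~12.3.1]{Fu}).

\begin{fact}\label{factbezout}
A system of $n$ polynomial equations of degrees at most $d$ has at most $d^n$ isolated solutions in $\cc^n$, whether or not it also has non-isolated ones.
\end{fact}

We also need a weak form of the Bochnak--{\L}ojasiewicz inequality (cf.\ \cite{BL}). On $\cc^n$ we use the Hermitian norm.

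\begin{lem}\label{lemsmall}
Let $f$ be holomorphic near $b\in\cc^n$, with $f(b)=0$. For every $\ve>0$ we have $|f|\le\ve|\nabla f|$ in some neighbourhood of $b$.
\end{lem}

\begin{proof}
Otherwise $b$ lies in the closure of the semianalytic set $\{|f|^2>\ve^2|\nabla f|^2\}$. The Curve Selection Lemma \cite{Lo} gives a real analytic arc $\gamma$ with $\gamma(0)=b$ and $\gamma(s)$ in this set for small $s>0$. Then $u=f\circ\gamma$ is a nonzero analytic function, $u(0)=0$, and $|u'|\le\ve^{-1}|\gamma'|\,|u|$ for small $s>0$. This is impossible, because $\ord_0u'=\ord_0u-1$.
\end{proof}

\section{Proof of Theorem \ref{grad}}\label{secproof}

We may assume that $a=0$, and that $d\ge2$, since for $d=1$ the gradient is a nonzero constant. Extend $f$ holomorphically to an open ball $B\subset\cc^n$ centred at $0$. By Lemma~\ref{lemsmall} we may take $B$ so small that $|f|\le|\nabla f|$ on $B$.

Suppose that \eqref{gradineq} fails. Then there are real points $a_\nu\to0$ with
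\begin{equation}\label{bad}
|\nabla f(a_\nu)|<\tfrac1\nu|f(a_\nu)|^{1-1/d^n}.
\end{equation}
In particular $f(a_\nu)\ne0$, and so $\nabla f(a_\nu)\ne0$. After passing to a subsequence and making an orthogonal change of coordinates, which does not affect $d$, we have $\nabla f(a_\nu)/|\nabla f(a_\nu)|\to(0,\ldots,0,1)$. On the set $B^*=\{x\in B:f(x)\,\partial_nf(x)\ne0\}$ define
$$
\xi=\frac{(\partial_1f,\ldots,\partial_{n-1}f)}{\partial_nf},\qquad h=\frac{f}{\partial_nf}.
$$
Then $a_\nu\in B^*$ for large $\nu$, and $\xi(a_\nu)\to0$. (For $n=1$, read $\cc^{n-1}=\{0\}$.)

\subsection{A branched covering}

The graph of $\xi$ is an $n$-dimensional manifold. It is the difference of the analytic subsets $\{(x,w):\partial_if=w_i\,\partial_nf\hbox{ for }i<n\}$ and $\{f\,\partial_nf=0\}$ of $B\times\cc^{n-1}$. By Fact~\ref{factsets}(a), its closure $Y$ in $B\times\cc^{n-1}$ is analytic of dimension $n$, and the set $Y_0=Y\cap\{f=0\}$, which is disjoint from the graph, has dimension at most $n-1$. Fact~\ref{factsets}(b) gives a linear map $A:\cc^n\to\cc^{n-1}$ and a sphere $S=\{|x|=r\}\subset B$ such that $(x,Ax)\notin Y_0$ for $x\in S$. Put
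$$
\Phi(x)=(\xi(x)-Ax,\ f(x)),\qquad x\in B^*.
$$
There is $\delta>0$ such that $|\Phi|\ge2\delta$ on $S\cap B^*$. Indeed, a sequence in $S\cap B^*$ along which $\Phi\to0$ would have a limit point $x\in S$ with $(x,Ax)\in Y_0$. Let
\begin{align*}
D&=\{(w,y)\in\cc^{n-1}\times\cc:|w|<\delta,\ 0<|y|<\delta\},\\
W&=\{x\in B^*:|x|<r,\ \Phi(x)\in D\}.
\end{align*}
The set $D$ is connected, and $a_\nu\in W$ for large $\nu$. Since $\xi$ is bounded on $W$, there is a constant $K$ such that
\begin{equation}\label{compare}
|f|\le|\nabla f|\le K|\partial_nf|\quad\hbox{on }W.
\end{equation}

The mapping $\Phi:W\to D$ is proper. To see this, let $x$ be a limit point of a sequence in $W$ whose images converge to $(w,y)\in D$. Then $|x|\le r$ and $f(x)=y\ne0$, so $\partial_nf(x)\ne0$ by \eqref{compare}. Hence $x\in B^*$ and $\Phi(x)=(w,y)$. As $|(w,y)|<2\delta$, we have $x\notin S$, and so $x\in W$. Let $N$ and $\Sigma$ be given by Fact~\ref{factcover}.

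\subsection{The number of sheets}

We claim that $N\le d^n$. Let $P$ be a polynomial of degree $d$ with $P(x,f(x))=0$; this identity holds on all of $B$. Its derivative $P_y$ is a nonzero polynomial of smaller degree, so by the minimality of $d$ the function $P_y(x,f(x))$ does not vanish identically. Its zero set $E\subset B$ thus has measure zero, and so does $\Phi(E\cap W)$. Fix $(w,c)\in D$ outside $\Sigma\cup\Phi(E\cap W)$, and consider the following $n$ equations in $x\in\cc^n$, each of degree at most $d$:
\begin{equation}\label{system}
P(x,c)=0,\qquad P_{x_i}(x,c)=(w+Ax)_i\,P_{x_n}(x,c),\quad 1\le i<n.
\end{equation}
Let $z\in W$ be one of the $N$ points with $\Phi(z)=(w,c)$. Since $P_y(z,c)\ne0$, the implicit function theorem shows that, for $x$ near $z$, the first equation is equivalent to $f(x)=c$. On the graph of $f$ we have $P_{x_i}=-P_y\,\partial_if$, so the other equations then say that $\xi(x)=w+Ax$. Thus near $z$ the system \eqref{system} is equivalent to $\Phi(x)=(w,c)$, and $z$ is an isolated solution. The claim follows from Fact~\ref{factbezout}.

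\subsection{The Schwarz lemma}

By \eqref{compare} we have $|h|\le K|f|/|\nabla f|\le K$ on $W$. Moreover, $h(x)\to0$ as $f(x)\to0$ with $x\in W$. This follows by applying Lemma~\ref{lemsmall} at the zeros of $f$ in the compact ball $|x|\le r$. For $(w,y)\in D\setminus\Sigma$ write
$$
\prod_{x\in W,\ \Phi(x)=(w,y)}\big(T-h(x)\big)=T^N+\sum_{j=1}^N\sigma_j(w,y)\,T^{N-j}.
$$
The functions $\sigma_j$ are holomorphic and bounded, say by $M$, so they extend to $D$ by Riemann's extension theorem. They tend to $0$ uniformly as $y\to0$, because the roots $h(x)$ do. For each fixed $w$, the Schwarz lemma in the disc $|y|<\delta$ now gives
$$
|\sigma_j(w,y)|\le M|y|/\delta.
$$
The identity $h^N=-\sum_j(\sigma_j\circ\Phi)\,h^{N-j}$ holds off $\Phi^{-1}(\Sigma)$, hence on all of $W$. Since $h$ is bounded, it yields $|h|^N\le C_1|f|$ on $W$ for some $C_1>0$. Therefore
$$
|\nabla f|\ge|\partial_nf|\ge C_1^{-1/N}|f|^{1-1/N}\quad\hbox{on }W.
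$$
For large $\nu$ we have $a_\nu\in W$ and $|f(a_\nu)|\le1$. As $N\le d^n$, the last inequality contradicts \eqref{bad}. Theorem~\ref{grad} is proved.\qed

\end{document}
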